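\documentclass[aps,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\order}{\mathcal{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\begin{document}
\title{Heat Kernel Coefficients for Functional Determinants of Radial Operators to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain a closed formula for all heat kernel coefficients of a radial operator at fixed angular momentum, together with a bound on the remainder. The coefficients do not depend on the spacetime dimension, and the mass term may be a matrix. They regularize functional determinants in every dimension, with a truncation error that decays as any prescribed power of the angular momentum cutoff. Shoji and Yamaguchi had determined such coefficients for a single field through sixth order, which covers up to 13 dimensions. We also settle two questions raised in their work. Covariant coefficients with dimension-independent total derivatives exist at every order. The correction term in the partial wave zeta function is non-zero for their coefficients from fourth order on, and it is absent for ours.
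\end{abstract}

\maketitle

\section{Introduction}
The one-loop prefactor of a vacuum decay rate is a ratio of functional determinants in a spherically symmetric background. Each partial wave can be computed from an ordinary differential equation, but the sum over the angular momentum $\nu$ diverges. One therefore subtracts a reference series with the same behavior at large $\nu$ and adds back its regularized sum. The number of known terms of this series limits both the spacetime dimension $D$ that can be treated and the rate of convergence.

Reference series have been built from Feynman diagrams \cite{BL}, from the asymptotics of the Jost function \cite{DK,FK}, and from a radial WKB expansion \cite{HM}. Fermions and gauge bosons in $D=4$ are treated in \cite{Bar}, and the thin-wall expansion of a quartic model in general $D$ in \cite{NPU}. Asymptotic methods can in principle be iterated. For instance, the substitution $r=e^y$ relates the large $\nu$ expansion to one-dimensional trace identities \cite{ZF}. Such an iteration does not by itself give the general term or its relation to the $D$-dimensional heat kernel.

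The closest work is that of Shoji and Yamaguchi \cite{SY}. They proposed that the standard heat kernel coefficients $b_a$, corrected by suitable total derivatives, give the reference series. They found these corrections for one scalar field and $a\le6$ by fitting an Ansatz, which suffices for $D\le13$. They left open whether the corrections exist for all $a$, whether there is a closed form, and whether a term $\Delta_\nu(s)$, which they allowed in the zeta function, vanishes. They also listed higher orders for several fields as a future direction.

This paper has two main results. The first is the closed formula \eqref{eq:master} for all coefficients and any number of scalar fields, with the remainder bound \eqref{eq:bound}. It is written with derivatives with respect to $r^2$, and it needs no term $\Delta_\nu(s)$. It leads to the determinant formulas \eqref{eq:cutoff} and \eqref{eq:hkc} in every dimension. The second is a proof that the covariant Ansatz of \cite{SY} has a solution at every order. We also show that $\Delta_\nu(s)$ is non-zero for the coefficients of \cite{SY}.

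We use several known tools. The form of the reference series and of its add-back term is that of \cite{SY}. The composition law of radial Gaussian kernels is familiar from radial canonical transformations \cite{MSW} and from Bessel bridges \cite{PY}. Our closed formula is an analogue, at fixed angular momentum, of the worldline formula of Fliegner, Schmidt and Schubert \cite{FSS}, which is also the starting point of our covariant construction.

Section \ref{sec:setup} fixes the notation, and Section \ref{sec:closed} presents the closed formula. The two subtraction schemes follow in Sections \ref{sec:lam} and \ref{sec:hkc}. Section \ref{sec:cov} treats the covariant coefficients, Section \ref{sec:check} gives an analytic check, and Section \ref{sec:summary} is a summary. The two longer proofs are in the appendices.

\section{Radial operators and zeta function}\label{sec:setup}
In $D\ge2$ flat Euclidean dimensions, let
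\begin{equation}
\mathcal M=-\partial^2+m^2(r),\qquad \widehat{\mathcal M}=-\partial^2+\hat m^2 .
\end{equation}
Here $m^2$ and $\hat m^2$ are Hermitian matrices, which need not commute, and $\hat m^2\ge0$ is constant. We assume that $\delta m^2=m^2-\hat m^2$ is smooth on $\mathbb R^D$ and that it decays, with all its derivatives, faster than any power. It is then a Schwartz function of
\begin{equation}
u=r^2\in[0,\infty),
\end{equation}
because a smooth even function is a smooth function of its squared argument \cite{Wh}. We write $\tr$ for the matrix trace and $\Tr$ for the operator trace.

The partial waves are labeled by $\nu=D/2-1,D/2,\dots$ and have degeneracy
\begin{equation}
d_\nu=\frac{2\nu\,\Gamma(\nu+\frac D2-1)}{\Gamma(D-1)\,\Gamma(\nu-\frac D2+2)},
\end{equation}
except that $d_0=1$ for $D=2$. After removing a factor $r^{1-D/2}$ from the mode functions, the radial operators act on $L^2(r\,dr)$ as
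\begin{equation}
\mathcal M_\nu=H_\nu+m^2,\quad \widehat{\mathcal M}_\nu=H_\nu+\hat m^2,\quad H_\nu=-\partial_r^2-\frac1r\partial_r+\frac{\nu^2}{r^2}.
\end{equation}
The kernel of $e^{-tH_\nu}$ is
\begin{equation}
k_\nu(t;r,r')=\frac1{2t}e^{-\frac{r^2+r'^2}{4t}}I_\nu\Big(\frac{rr'}{2t}\Big).
\end{equation}
It is positive and decreases with $\nu$. Its diagonal $k_\nu(t,r)$ satisfies
\begin{gather}
\int_0^\infty dt\,t^{\sigma-1}k_\nu(t,r)=\Xi_\nu(\sigma)\,r^{2\sigma-2},\qquad
\Xi_\nu(\sigma)=\frac{\Gamma(\sigma-\frac12)}{2\sqrt\pi}\frac{\Gamma(\nu+1-\sigma)}{\Gamma(\nu+\sigma)},\label{eq:mellin}\\
\sum_\nu d_\nu k_\nu(t,r)=\frac{r^{D-2}\,t^{-D/2}}{2^{D-1}\Gamma(D/2)}.\label{eq:sumrule}
\end{gather}
The first formula holds for $\frac12<\Re\sigma<\nu+1$, and $\Xi_\nu(\sigma)$ behaves as $\nu^{1-2\sigma}$ at large $\nu$. The second is the partial wave decomposition of the free heat kernel at coincident points.

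We define
\begin{equation}
\mathcal K_\nu(t)=\Tr\big(e^{-t\mathcal M_\nu}-e^{-t\widehat{\mathcal M}_\nu}\big),\qquad
\zeta_\nu(s)=\frac1{\Gamma(s)}\int_0^\infty dt\,t^{s-1}\mathcal K_\nu(t).
\end{equation}
The subdeterminant $R_\nu$, which is computed in practice by the Gelfand-Yaglom method \cite{DK,SY}, is given by $\ln R_\nu=-\zeta_\nu'(0)$. The regularized determinant is
\begin{equation}
\ln\frac{\det\mathcal M}{\det\widehat{\mathcal M}}\bigg|_\zeta=-\zeta'(0),\qquad \zeta(s)=\sum_\nu d_\nu\zeta_\nu(s),
\end{equation}
where the sum is continued analytically from $\Re s>D/2-1$.

When we discuss the full determinant, we assume that $\mathcal M$ and $\widehat{\mathcal M}$ are bounded below by a positive constant. Each $\zeta_\nu$ is then holomorphic for $\Re s>-1/2$ (see Appendix \ref{apx:rem}). Our large $\nu$ estimates do not use this assumption. Zero and negative modes of a bounce occur in finitely many partial waves and are treated separately, as in \cite{SY}.

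\section{Heat kernel coefficients in closed form}\label{sec:closed}
The idea is that any number of Gaussian mass insertions in a radial loop can be replaced exactly by a single one. The width of this single Gaussian does not depend on $\nu$.

\subsection{Gaussian insertions}
Take $n$ points $0<\tau_1<\dots<\tau_n<1$ on a circle of unit length, and write $\int_n d\tau$ for the integral over this domain. A non-empty set $S\subset\{1,\dots,n\}$ cuts the circle into $|S|$ arcs. We denote the product of their lengths by $\pi_S$. For example,
\begin{equation}
\pi_{\{i\}}=1,\qquad \pi_{\{i,j\}}=g_{ij}\equiv|\tau_i-\tau_j|\,(1-|\tau_i-\tau_j|).
\end{equation}
With $t_i=t(\tau_{i+1}-\tau_i)$, $\tau_{n+1}=1+\tau_1$ and $r_{n+1}=r_1$, a loop with $n$ insertions defines the positive measure
\begin{equation}
d\mu=\prod_{i=1}^n k_\nu(t_i;r_i,r_{i+1})\,r_i\,dr_i .\label{eq:mu}
\end{equation}
We claim that, for $\alpha_i\ge0$ not all zero, $u_i=r_i^2$ and $\alpha_S=\prod_{i\in S}\alpha_i$,
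\begin{equation}
\int d\mu\;e^{-\sum_i\alpha_iu_i}=\int_0^\infty dr\,r\,k_\nu(t,r)\,e^{-uA},\qquad
A=\sum_{S\ne\emptyset}(4t)^{|S|-1}\pi_S\,\alpha_S .\label{eq:gauss}
\end{equation}

To prove this, associate the kernel
\begin{equation}
P_U(r,r')=\frac1{2U_{12}}\exp\Big(-\frac{U_{22}r^2+U_{11}r'^2}{4U_{12}}\Big)I_\nu\Big(\frac{rr'}{2U_{12}}\Big)
\end{equation}
with each $U\in SL(2,\mathbb R)$ that has non-negative entries and $U_{12}>0$. Weber's integral \cite{Wa},
\begin{equation}
\int_0^\infty d\rho\,\rho\,e^{-p\rho^2}I_\nu(x\rho)I_\nu(y\rho)=\frac1{2p}e^{\frac{x^2+y^2}{4p}}I_\nu\Big(\frac{xy}{2p}\Big),
\end{equation}
with $p=(UU')_{12}/(4U_{12}U'_{12})$, gives the composition law $P_UP_{U'}=P_{UU'}$. Moreover,
\begin{equation}
\int_0^\infty dr\,r\,P_U(r,r)=\frac12\int_0^\infty dy\,e^{-\frac y2\tr U}I_\nu(y)
\end{equation}
depends on $U$ only through its trace.

The operator $e^{-\alpha u}e^{-tH_\nu}$ has the kernel $P_U$ with $U=(1+4\alpha E_{21})(1+tE_{12})$, where $E_{ij}$ are the matrix units. Expand the product of $n$ such matrices in the $\alpha_i$. Using $E_{21}(1+TE_{12})E_{21}=TE_{21}$, each arc between two chosen insertions contributes its duration $T$. Hence
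\begin{equation}
\tr\prod_{i=1}^n(1+4\alpha_iE_{21})(1+t_iE_{12})=2+\sum_{S\neq\emptyset}(4t)^{|S|}\pi_S\alpha_S=2+4tA .
\end{equation}
This is also the trace of the matrix for $e^{-Au}e^{-tH_\nu}$, which proves Eq.~\eqref{eq:gauss}.

\subsection{General mass matrix}
On exponentials, $\alpha_i$ acts as $-\partial_{u_i}$. Thus $e^{-uA}$ is the value of $\mathcal E\,e^{-\sum_i\alpha_iu_i}$ at $u_i=u$, where
\begin{equation}
\mathcal E=\exp\bigg[u\sum_{|S|\ge2}(-4t)^{|S|-1}\pi_S\prod_{i\in S}\partial_{u_i}\bigg]=\sum_{\ell\ge0}t^\ell\mathcal E_\ell .\label{eq:E}
\end{equation}
The factor $u$ in the exponent is not differentiated. We define $B_0=1$ and
\begin{equation}
\boxed{\;B_a[m^2]=\sum_{n=1}^a(-1)^n\int_nd\tau\;\mathcal E_{a-n}\;m^2(u_1)\cdots m^2(u_n)\Big|_{u_i=u}\;}\label{eq:master}
\end{equation}
for $a\geq1$. This is a polynomial in $u$, $m^2$ and the $u$ derivatives of $m^2$. Its coefficients are rational, and it contains neither $\nu$ nor $D$. It differs from the standard coefficient $b_a$ by a total derivative in every dimension, as shown in Eq.~\eqref{eq:current}.

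A constant scalar insertion is annihilated by every derivative, and its position does not affect $\pi_S$ for the other points. Integrating over the positions of such insertions gives
\begin{equation}
\sum_a t^aB_a[m^2-z]=e^{zt}\sum_at^aB_a[m^2].\label{eq:shift}
\end{equation}

Let us introduce
\begin{equation}
\mathcal B_a=\tr\big(B_a[m^2]-B_a[\hat m^2]\big),\qquad \nu_*^2=\sup_r r^2\|\delta m^2(r)\|,\qquad \bar\nu=\sqrt{\nu^2-\nu_*^2}.
\end{equation}
The precise meaning of the expansion is the following estimate, which is proved in Appendix \ref{apx:rem}. \emph{For every integer $N\ge0$ and every $p>0$ there is a constant $C$ such that, for all $t>0$ and all $\nu>\nu_*$,}
\begin{equation}
\bigg|\mathcal K_\nu(t)-\sum_{a=1}^Nt^a\int_0^\infty dr\,r\,k_\nu(t,r)\,\mathcal B_a\bigg|
\le C\,[t(1+t)]^{N+1}\int_0^\infty dr\,r\,\frac{k_{\bar\nu}(t,r)}{(1+r)^{p}} .\label{eq:bound}
\end{equation}

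\subsection{Explicit formulas}
For a single field, $\int_nd\tau$ equals $1/n!$ times the average $\langle\cdots\rangle$ over $n$ independent uniform points on the circle. A term in the expansion of $\mathcal E$ is a family of sets $S$, each taken $j_S$ times. Disconnected families factorize, so the series exponentiates:
\begin{gather}
\sum_at^aB_a[m^2]=\exp\sum_{a\ge1}(-t)^a\Lambda_a,\label{eq:exp}\\
\Lambda_a=\sum_n\frac{4^{a-n}}{n!}\sum_{\{j_S\}}\Big\langle\prod_{|S|\ge2}\frac{(u\pi_S)^{j_S}}{j_S!}\Big\rangle\prod_{i=1}^nv_{e_i}.
\end{gather}
Here $v_j=\partial_u^jm^2$ and $e_i=\sum_{S\ni i}j_S$. The sum is over families that connect all $n$ points and obey $\sum_Sj_S(|S|-1)=a-n$.

By rotation invariance, the average also factorizes over two subfamilies that share only one point. The remaining averages are Dirichlet integrals over the arc lengths. Through $a=7$ one needs $\langle g_{12}^j\rangle=j!^2/(2j+1)!$, $\langle\pi_{\{1,2,3,4\}}\rangle=1/840$ and, with $\pi_3=\pi_{\{1,2,3\}}$,
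\begin{gather}
\langle\pi_3\rangle=\tfrac1{60},\quad \langle\pi_3^2\rangle=\tfrac1{2520},\quad \langle\pi_3g_{12}\rangle=\tfrac1{315},\quad \langle\pi_3g_{12}^2\rangle=\tfrac1{1512},\nonumber\\
\langle\pi_3g_{12}g_{23}\rangle=\tfrac1{1680},\quad \langle g_{12}g_{23}g_{13}\rangle=\tfrac{11}{2520},\quad \langle g_{12}^2g_{23}g_{13}\rangle=\tfrac4{4725}.
\end{gather}
The results are
\begin{align}
\Lambda_1&=v_0,\qquad \Lambda_2=0,\qquad \Lambda_3=\tfrac13uv_1^2,\qquad \Lambda_4=\tfrac2{15}u^2v_2^2,\\
\Lambda_5&=\tfrac4{105}u^3v_3^2+\tfrac29u^2v_1^2v_2+\tfrac2{45}uv_1^3,\\
\Lambda_6&=\tfrac8{945}u^4v_4^2+u^3\big(\tfrac8{45}v_1v_2v_3+\tfrac{44}{945}v_2^3\big)+\tfrac{32}{315}u^2v_1v_2^2,\\
\Lambda_7&=\tfrac{16}{10395}u^5v_5^2+u^4\big(\tfrac{16}{315}v_1v_3v_4+\tfrac8{225}v_2^2v_4+\tfrac{256}{4725}v_2v_3^2\big)\nonumber\\
&\quad+u^3\big(\tfrac8{189}v_1v_3^2+\tfrac8{105}v_2^2v_3+\tfrac4{27}v_1^2v_2^2+\tfrac4{81}v_1^3v_3\big)\nonumber\\
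&\quad+u^2\big(\tfrac8{945}v_2^3+\tfrac4{45}v_1^3v_2\big)+\tfrac1{315}uv_1^4 .\label{eq:L7}
\end{align}
The first three $B_a$ coincide with those of \cite{SY}. The sixth has eleven terms and no free parameter.

For several fields, one uses Eq.~\eqref{eq:master} directly. Under the trace, the ordering first matters in $-B_5$, where $\frac16uv_0^2v_1^2$ becomes $u\tr(\frac1{10}v_0^2v_1^2+\frac1{15}v_0v_1v_0v_1)$.

\section{Large angular momentum expansion}\label{sec:lam}
We multiply Eq.~\eqref{eq:bound} by $t^{\Re s-1}$, integrate with Eq.~\eqref{eq:mellin}, and take $p$ large enough for the $r$ integrals to converge. For $\nu\to\infty$, this gives
\begin{gather}
\Gamma(s)\zeta_\nu(s)=\sum_{a=1}^N\Xi_\nu(a+s)\,\beta_a(s)+\order\big(\nu^{-2N-1-2\Re s}\big),\label{eq:zetanu}\\
\beta_a(s)=\int_0^\infty dr\,r^{2(a+s)-1}\mathcal B_a .\label{eq:beta}
\end{gather}
The remainder is holomorphic in $s$, and the bound is uniform on compact subsets of $\Re s>-1/2$. In particular,
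\begin{equation}
\ln R_\nu=-\sum_{a=1}^N\Xi_\nu(a)\,\beta_a(0)+\order(\nu^{-2N-1}).\label{eq:lnR}
\end{equation}

Equation \eqref{eq:zetanu} holds for general $s$, so no correction $\Delta_\nu(s)$ appears at any order in $1/\nu$. This property determines the densities $\mathcal B_a$ among rapidly decaying functions. Indeed, the functions $\Xi_\nu(a+s)$ have distinct powers of $\nu$, so the expansion fixes each $\beta_a(s)$, and a Mellin transform fixes its density.

Next, we sum the tail of the series. Put $h=D/2$ and
\begin{equation}
Z_\nu(\sigma)=\frac{\Gamma(\sigma-\frac12)}{2\sqrt\pi\,\Gamma(D-1)\,(\sigma-h)}\,
\frac{\Gamma(\nu+h-1)\,\Gamma(\nu+1-\sigma)}{\Gamma(\nu-h+1)\,\Gamma(\nu+\sigma-1)} .
\end{equation}
The identity $(\nu-h+1)(\nu+\sigma-1)-(\nu+h-1)(\nu+1-\sigma)=2\nu(\sigma-h)$ shows that $Z_\nu-Z_{\nu+1}=d_\nu\Xi_\nu$. For a cutoff $L\in h+\mathbb N$ and $h<\Re\sigma<L+1$, we therefore have $\sum_{\nu\ge L}d_\nu\Xi_\nu(\sigma)=Z_L(\sigma)$.

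Now take $N>h-1$ and $L$ sufficiently large. For $s$ near the interval $(h-1,h]$, Eq.~\eqref{eq:zetanu} gives
\begin{equation}
\zeta(s)=\sum_{\nu<L}d_\nu\zeta_\nu(s)+\frac1{\Gamma(s)}\Big[\sum_{a=1}^NZ_L(a+s)\beta_a(s)+\rho_L(s)\Big],
\end{equation}
where $\rho_L$ is the sum of the remainders. Since $d_\nu=\order(\nu^{D-2})$, this sum converges uniformly on a neighborhood of $[0,h]$, and $\rho_L(0)=\order(L^{D-2-2N})$. The right-hand side is thus the continuation of $\zeta(s)$ to $s=0$. Differentiating there, we find
\begin{equation}
\ln\frac{\det\mathcal M}{\det\widehat{\mathcal M}}\bigg|_\zeta=\sum_{\nu<L}d_\nu\ln R_\nu+\mathcal T_L[\beta]+\order(L^{D-2-2N}),\label{eq:cutoff}
\end{equation}
with
\begin{align}
\mathcal T_L[\beta]={}&-\sum_{\substack{1\le a\le N\\ a\ne h}}Z_L(a)\beta_a(0)\nonumber\\
&-\frac{\beta_h'(0)+\big[\gamma+\psi(h-\frac12)-\psi(L+1-h)-\psi(L+h-1)\big]\beta_h(0)}{2^{D-1}\Gamma(h)} .\label{eq:tail}
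\end{align}
The second line is present only for even $D$. Here $\gamma$ is Euler's constant and $\psi$ is the digamma function.

Equation \eqref{eq:cutoff} holds in every dimension and for arbitrarily large $N$. The tail involves only $\nu\ge L$, so it has no infrared divergence. For $D=2$, $N=1$ and $D=4$, $N=2$, the limit $L\to\infty$ gives the formulas of \cite{DK}. The explicit coefficients through $\Lambda_7$ cover $D\le15$, and they leave an error $\order(L^{-12})$ in four dimensions.

\section{Subtraction with an auxiliary mass}\label{sec:hkc}
The reference series of \cite{SY} with an auxiliary squared mass $z>0$ also extends to all orders. Define
\begin{gather}
\mathcal B_a^z=\sum_{j=0}^{a-1}\frac{z^j}{j!}\mathcal B_{a-j},\label{eq:Bz}\\
\eta_\nu(z;s)=\frac{d_\nu}{\Gamma(s)}\sum_{a=1}^N\int_0^\infty dt\,t^{a+s-1}e^{-zt}\int_0^\infty dr\,r\,k_\nu(t,r)\,\mathcal B_a^z .
\end{gather}
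By Eq.~\eqref{eq:shift}, $\mathcal B_a^z=\tr(B_a[m^2-z]-B_a[\hat m^2-z])$. The $z$-dependent total derivatives that \cite{SY} needs from fifth order on are therefore absent. The Laplace transform of $k_\nu$ and Eq.~\eqref{eq:sumrule} give
\begin{align}
\eta_\nu'(z;0)&=d_\nu\sum_{a=1}^N\int_0^\infty dr\,r\,\mathcal B_a^z\,(-\partial_z)^{a-1}\big[I_\nu(\sqrt z\,r)K_\nu(\sqrt z\,r)\big],\\
\mathcal S(z;s)\equiv\sum_\nu\eta_\nu(z;s)&=\sum_{a=1}^N\frac{\Gamma(a+s-h)\,z^{h-a-s}}{2^{D-1}\Gamma(h)\Gamma(s)}\int_0^\infty dr\,r^{D-1}\mathcal B_a^z ,
\end{align}
where the primes here and below denote $s$ derivatives.

In $\eta_\nu$, the density $t^b\mathcal B_b$ is multiplied by $e^{-zt}\sum_{j\le N-b}(zt)^j/j!$. This factor differs from one by at most $(zt)^{N-b+1}$. Hence $\Gamma(s)\eta_\nu/d_\nu$ has the expansion \eqref{eq:zetanu} as well. Repeating the derivation of Eq.~\eqref{eq:cutoff} gives
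\begin{equation}
-\mathcal S'(z;0)=-\sum_{\nu<L}\eta_\nu'(z;0)+\mathcal T_L[\beta]+\order(L^{D-2-2N}).\label{eq:Stail}
\end{equation}
Subtracting this from Eq.~\eqref{eq:cutoff}, we obtain, for any $N>D/2-1$,
\begin{equation}
\ln\frac{\det\mathcal M}{\det\widehat{\mathcal M}}\bigg|_\zeta=\sum_\nu\big[d_\nu\ln R_\nu+\eta_\nu'(z;0)\big]-\mathcal S'(z;0).\label{eq:hkc}
\end{equation}
The summand is $\order(\nu^{D-3-2N})$.

The same argument tells us which other densities may be used. Suppose that rapidly decaying densities $\widetilde{\mathcal B}_a$ have moments $\tilde\beta_a(s)$, defined as in Eq.~\eqref{eq:beta}, with
\begin{equation}
\tilde\beta_a(0)=\beta_a(0),\qquad\text{and also}\qquad \tilde\beta_a'(0)=\beta_a'(0)\ \text{ if }D=2a .\label{eq:crit}
\end{equation}
Then $\mathcal T_L[\tilde\beta]=\mathcal T_L[\beta]$. Equations \eqref{eq:lnR}, \eqref{eq:cutoff} and \eqref{eq:hkc} all remain true with $\widetilde{\mathcal B}_a$ in place of $\mathcal B_a$, where the $z$ dependence is defined by Eq.~\eqref{eq:Bz}.

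\section{Covariant coefficients}\label{sec:cov}
The coefficients $B_a$ contain $r$ explicitly. The Ansatz of \cite{SY} instead allows only $m^2$ and its Cartesian derivatives, with all indices contracted and with numerical coefficients independent of $D$. We call such an expression covariant. Their matching condition is the first equation in \eqref{eq:crit}, imposed in all dimensions at once.

In Appendix \ref{apx:match} we prove the following. \emph{For every $a$ there is a covariant $\widetilde B_a[m^2]$ with rational coefficients such that $\widetilde B_a-b_a$ is the divergence of a covariant vector and Eq.~\eqref{eq:crit} holds for every $D$ and every mass matrix in our class.} It has the form
\begin{equation}
\widetilde B_a=O_a+\partial^2Y_a,\label{eq:OY}
\end{equation}
where $Y_a$ is covariant and is found from the finite triangular recursion \eqref{eq:rec}. The first term is the worldline coefficient of \cite{FSS},
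\begin{equation}
\sum_at^aO_a=\sum_n(-t)^n\int_nd\tau\,\exp\Big(-t\sum_{i<j}g_{ij}\,\partial_i\cdot\partial_j\Big)m^2(x_1)\cdots m^2(x_n)\Big|_{x_i=x}.\label{eq:O}
\end{equation}
For $z\neq0$, the coefficient called $B_a^z[m^2-z]$ in \cite{SY} can be taken to be $\sum_{j=0}^a z^j\widetilde B_{a-j}[m^2]/j!$. It differs from $b_a[m^2-z]$ by a total derivative, because $b_a$ also obeys Eq.~\eqref{eq:shift}.

For a single field, the construction gives $\widetilde B_a=B_a$ for $a\le3$ and
\begin{equation}
\widetilde B_4=\tfrac1{24}(m^2)^4+\tfrac1{12}m^2(\partial_\mu m^2)^2+\tfrac1{120}(\partial_\mu\partial_\rho m^2)^2+\tfrac1{720}\partial^2\big[(\partial_\mu m^2)^2\big],
\end{equation}
which equals $B_4^{z=0}$ of \cite{SY}. Writing $f=(\partial_rm^2)^2$, we have
\begin{equation}
\widetilde B_4-B_4=\frac1{120}\Big[\frac{D-2}{r^2}f+\frac1r\partial_rf\Big]+\frac1{720}\partial^2f .
\end{equation}
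Integrating by parts and using Eq.~\eqref{eq:zetanu}, we find that the correction term for the coefficients of \cite{SY} is
\begin{equation}
\Delta_\nu(s)=-\frac{s\,(s+4-\frac D2)}{180\,\Gamma(s)}\,\Xi_\nu(4+s)\int_0^\infty dr\,r^{5+2s}(\partial_rm^2)^2+\order(\nu^{-9-2\Re s}).
\end{equation}
It is therefore non-zero in every dimension unless $m^2$ is constant. It does not affect the determinant, since Eq.~\eqref{eq:crit} holds.

\section{Check with the scale invariant instanton}\label{sec:check}
The Fubini-Lipatov instanton of unit size has $m^2=\kappa/(1+u)^2$ and $\hat m^2=0$. This profile decays only as a power, so we use it solely to check the coefficients. The exact subdeterminant given in \cite{SY} can be written as
\begin{equation}
R_\nu=\prod_{j\ge0}\Big[1+\frac{\kappa}{4(\nu+j)(\nu+j+1)}\Big].
\end{equation}
With $X=\nu(\nu+1)$ and $x_j=j(j+1)$, we have
\begin{gather}
\partial_\kappa\ln\frac{R_\nu}{R_{\nu+1}}=\frac1{4X+\kappa}\approx\sum_{a\ge1}\frac{(-1)^{a-1}\prod_{j=0}^{a-2}(\kappa+4x_j)}{4^a\prod_{j=0}^{a-1}(X-x_j)},\\
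\Xi_\nu(a)-\Xi_{\nu+1}(a)=\frac{\Gamma(a+\frac12)}{\sqrt\pi\,\prod_{j=0}^{a-1}(X-x_j)} .
\end{gather}
Equation \eqref{eq:lnR} thus requires
\begin{equation}
\beta_a(0)=(-1)^a\frac{a!}{(2a)!}\int_0^\kappa d\kappa'\prod_{j=0}^{a-2}\big[\kappa'+4j(j+1)\big].\label{eq:fub}
\end{equation}
For $a\le6$, these are the six moments listed in \cite{SY}.

On the other hand, we can insert $v_j=(-1)^j(j+1)!\,\kappa\,(1+u)^{-j-2}$ into Eqs.~\eqref{eq:exp}--\eqref{eq:L7}. A monomial of $B_a$ with $n$ factors and a power $u^e$ leads to the integral $\Gamma(a+e)\Gamma(n)/[2\Gamma(a+e+n)]$. At seventh order, the terms add up to
\begin{equation}
\beta_7(0)=-\frac{7!}{14!}\Big(\frac{\kappa^7}7+\frac{140\kappa^6}3+\frac{27328\kappa^5}5+280704\kappa^4+6144000\kappa^3+44236800\kappa^2\Big),
\end{equation}
in agreement with Eq.~\eqref{eq:fub}.

\section{Summary}\label{sec:summary}
We have given the heat kernel coefficients of a radial operator in closed form, for all orders and any number of scalar fields, and we have bounded the remainder. The resulting subtraction formulas hold in every dimension, and their truncation error decays as any prescribed power of the cutoff. We have also proved that the covariant coefficients sought in \cite{SY} exist at every order. They give the same determinant, although they reproduce the partial wave zeta function only up to $\order(s^2)$.

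Our estimates assume a smooth, rapidly decaying background, and we have not optimized the constants in them. The covariant coefficients are given by a recursion, not by a closed formula. Fermions, gauge bosons and curved backgrounds are not covered. In the first two cases the background couples components with different $\nu$, so Eq.~\eqref{eq:gauss} would have to be generalized.

\appendix
\section{Remainder estimate}\label{apx:rem}
We prove Eq.~\eqref{eq:bound} by truncating first the number of mass insertions and then the number of derivatives. Constants $C$ are independent of $\nu$, $t$ and the $\tau_i$.

\subsection{Expansion in mass insertions}
Let $m_\theta^2=\hat m^2+\theta\,\delta m^2$. By Duhamel's formula,
\begin{equation}
\mathcal K_\nu(t;\lambda)\equiv\Tr\big(e^{-t(H_\nu+\lambda m^2)}-e^{-t(H_\nu+\lambda\hat m^2)}\big)
=-t\lambda\int_0^1d\theta\,\Tr\big[\delta m^2e^{-t(H_\nu+\lambda m_\theta^2)}\big].\label{eq:duh}
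\end{equation}
For $\lambda,\theta\in[0,1]$ we have $\lambda m_\theta^2\ge-\nu_*^2/r^2$, and $H_\nu-\nu_*^2/r^2=H_{\bar\nu}$. By the Feynman-Kac formula, the matrix norm of the kernel of $e^{-t(H_\nu+\lambda m_\theta^2)}$ is at most $k_{\bar\nu}(t;r,r')$.

Each $\lambda$ derivative of the exponential inserts one factor $m_\theta^2$ and one time integral. By the semigroup property of $k_{\bar\nu}$, the $j$-th derivative has a kernel bounded by $(t\sup\|m_\theta^2\|)^jk_{\bar\nu}$. Therefore
\begin{equation}
|\partial_\lambda^{N+1}\mathcal K_\nu(t;\lambda)|\le C\,t^{N+1}(1+t)\int_0^\infty dr\,r\,k_{\bar\nu}(t,r)\,\|\delta m^2\| .
\end{equation}
By Taylor's theorem in $\lambda$, up to an error allowed in Eq.~\eqref{eq:bound}, we may replace $\mathcal K_\nu(t)$ by
\begin{equation}
\sum_{n=1}^N(-t)^n\int_nd\tau\int d\mu\;F_n,\qquad F_n=\tr\big[m^2(u_1)\cdots m^2(u_n)-(\hat m^2)^n\big],\label{eq:dyson}
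\end{equation}
where $\mu$ is the measure \eqref{eq:mu}.

Equation \eqref{eq:duh} also controls the low partial waves. For any $\nu$, the kernel is bounded by $e^{Ct}k_\nu$, and $k_\nu(t,r)\le C/(r\sqrt t)$. Thus $\mathcal K_\nu(t)=\order(t^{1/2})$ as $t\to0$. If $\mathcal M,\widehat{\mathcal M}\ge\epsilon>0$, then $H_\nu+m_\theta^2\ge\epsilon$, and $\mathcal K_\nu(t)$ decays exponentially at large $t$. This gives the holomorphy of $\zeta_\nu$ stated in Section \ref{sec:setup}.

\subsection{Exact moments}
Fix an index $j$. Let $F=f(u_j)P$, where $f$ is a Schwartz function and $P$ is a polynomial of degree $q$ in the other $u_i$. Then
\begin{equation}
\int d\mu\,F=\sum_{\ell=0}^{q}t^\ell\int_0^\infty dr\,r\,k_\nu(t,r)\,\big[\mathcal E_\ell F\big]_{u_i=u}.\label{eq:moment}
\end{equation}
For $f=e^{-\alpha_ju_j}$ with $\alpha_j>0$, this follows by differentiating Eq.~\eqref{eq:gauss} with respect to the other $\alpha_i$ at zero. The sum stops at $\ell=q$ because a set $S$ carries $t^{|S|-1}$ and at least $|S|-1$ derivatives that act on $P$.

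For general $f$, take $P$ to be a monomial. The right-hand side is a tempered distribution in $u_j$, since $k_\nu\le1/(2t)$. The left-hand side is a positive measure in $u_j$. Its Laplace transform grows at most as a power of $1/\alpha_j$, so it is tempered too. The two distributions have the same Laplace transform and hence coincide.

\subsection{Expansion in derivatives}
We write
\begin{equation}
F_n=\sum_{j=1}^n\tr\big[(\hat m^2)^{j-1}\delta m^2(u_j)\,m^2(u_{j+1})\cdots m^2(u_n)\big].
\end{equation}
In components, this is a finite sum of terms $f(u_j)w$. Here $f$ is Schwartz, and $w$ depends on the other $u_i$ and is bounded with all its derivatives.

Put $J=N+1-n$. Let $T$ be obtained from $fw$ by replacing $w$ with its Taylor polynomial of degree $2J-1$ about $u_i=u_j$. Choose a Schwartz function $\varphi\ge|f|$, for example by smoothing a decreasing envelope of $|f|$. Then
\begin{equation}
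|fw-T|\le C\,\Theta,\qquad \Theta=\varphi(u_j)\sum_i(u_i-u_j)^{2J}.
\end{equation}
Since $\mu$ is positive, $|\int d\mu\,(fw-T)|\le C\int d\mu\,\Theta$. Equation \eqref{eq:moment} applies to both $T$ and $\Theta$.

The operator $\mathcal E_\ell$ has differential order at most $2\ell$, because $|S|\le2(|S|-1)$. Both $fw-T$ and $\Theta$ vanish to order $2J$ on the diagonal. For $\ell<J$, we therefore have $\mathcal E_\ell T=\mathcal E_\ell(fw)$ and $\mathcal E_\ell\Theta=0$ at $u_i=u$. The remaining terms have $J\le\ell\le2J$, and their densities decay faster than any power, uniformly in the $\tau_i$. Consequently,
\begin{equation}
\bigg|\int d\mu\,F_n-\sum_{\ell<J}t^\ell\int_0^\infty dr\,r\,k_\nu\,[\mathcal E_\ell F_n]_{u_i=u}\bigg|\le C\,t^J(1+t)^J\int_0^\infty dr\,r\,\frac{k_\nu(t,r)}{(1+r)^p}.
\end{equation}
Inserting this into Eq.~\eqref{eq:dyson} and using $k_\nu\le k_{\bar\nu}$ gives Eq.~\eqref{eq:bound}.

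\section{Covariant matching at all orders}\label{apx:match}
\subsection{Action on Gaussians}
Let $C$ now denote a symmetric $n\times n$ matrix, and let $\alpha={\rm diag}(\alpha_i)$ and $\mathbf 1=(1,\dots,1)^T$. As a power series in $t$, Gaussian integration gives
\begin{equation}
\exp\Big(t\sum_{i,j}C_{ij}\partial_i\cdot\partial_j\Big)e^{-\sum_i\alpha_ix_i^2}\Big|_{x_i=x}=Q^{-D/2}e^{-uA/Q},\label{eq:QA}
\end{equation}
where $Q=\det(1+4tC\alpha)$ and $A=Q\,\mathbf 1^T\alpha(1+4tC\alpha)^{-1}\mathbf 1$. Under $C\to C+c\,\mathbf 1\mathbf 1^T$, the determinant changes as $Q\to Q+4ctA$. Expanding it in principal minors, we obtain
\begin{equation}
Q=\sum_S(4t)^{|S|}\alpha_S\det C_S,\qquad A=\sum_{S\ne\emptyset}(4t)^{|S|-1}\alpha_S\,M_S .\label{eq:minors}
\end{equation}
Here $M_S=\det(C_{ij}-C_{io}-C_{oj}+C_{oo})_{i,j\in S\setminus\{o\}}$ for any $o\in S$. In particular, $A$ is unchanged under $C_{ij}\to C_{ij}+c_i+c_j$.

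The coefficient $O_a$ corresponds to $C_{ij}=-g_{ij}/2$. The standard $b_a$ is given by the same formula \eqref{eq:O} with the Brownian bridge covariance \cite{WFO,FSS},
\begin{equation}
C_{ij}=\min(\tau_i,\tau_j)\big[1-\max(\tau_i,\tau_j)\big]=\tfrac12\big[\tau_i(1-\tau_i)+\tau_j(1-\tau_j)-g_{ij}\big].
\end{equation}
The two exponents differ by a term containing $\sum_i\partial_i$. Hence $b_a-O_a$ is the divergence of a covariant vector.

In both cases, $M_S$ is the determinant of the covariance of a bridge started at $\tau_o$. This determinant is the product of the time intervals, so $M_S=\pi_S$ and $A$ is the polynomial in Eq.~\eqref{eq:gauss}. The generating functions of $b_a$ and $B_a$ therefore differ on Gaussians by
\begin{equation}
Q^{-D/2}e^{-uA/Q}-e^{-uA}=\frac12\partial_\mu\Big[x^\mu\int_1^{1/Q}d\lambda\,\lambda^{D/2-1}e^{-\lambda uA}\Big].\label{eq:current}
\end{equation}
At each order in $t$, the integral is a polynomial in $u$ and the $\alpha_i$ times $e^{-u\sum_i\alpha_i}$. Replacing $\alpha_i$ by $-\partial_{u_i}$ shows that $b_a-B_a$ is the divergence of a local radial current.

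\subsection{Dependence on the dimension}
Fix $n$ and put $\ell=a-n$. Write $G_{ij}=\partial_i\cdot\partial_j$ for $i<j$ and $\Box=(\sum_i\partial_i)^2$, and let $\mathcal P_l$ be the space of homogeneous polynomials of degree $l$ in the $G_{ij}$. We look for the $n$-th term of $\widetilde B_a$ in the form $(-1)^nF\,m^2(x_1)\cdots m^2(x_n)|_{x_i=x}$, with
\begin{equation}
F=\sum_{j=0}^\ell\Box^jF_j,\qquad F_j\in\mathcal P_{\ell-j},\qquad F_0=\int_nd\tau\,\frac1{\ell!}\Big(-\sum_{i<j}g_{ij}G_{ij}\Big)^\ell .
\end{equation}
This is the form \eqref{eq:OY}. We test it with
\begin{equation}
\langle F\rangle_\sigma=\frac2{\Gamma(\sigma)}\int_0^\infty dr\,r^{2\sigma-1}\,F\,e^{-\sum_i\alpha_ix_i^2}\Big|_{x_i=x}.
\end{equation}
By scaling, it suffices to take $\sum_i\alpha_i=1$.

All monomials in $\Box$ and $G_{ij}$ are generated by $\exp[t(c\,\Box-\sum_{i<j} g_{ij}G_{ij})]$, where $c$ and the $g_{ij}$ are now independent variables. This is Eq.~\eqref{eq:QA} with $C_{ij}=c-g_{ij}/2$ and $g_{ii}=0$. Its bracket $\langle\cdot\rangle_\sigma$ is $A^{-\sigma}Q^{\sigma-D/2}$. Writing $Q=1+t\xi$ and expanding the last factor, we get
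\begin{equation}
\langle F\rangle_\sigma=\sum_{j=0}^\ell\binom{\sigma-D/2}{j}\Phi_j^\sigma(F).\label{eq:Phi}
\end{equation}
The linear map $\Phi_j^\sigma$ sends the $t^\ell$ coefficient of the generating function to the $t^{\ell-j}$ coefficient of $A^{-\sigma}\xi^j$. It is polynomial in $\sigma$ and independent of $D$.

Since $A$ does not depend on $c$ and $\xi=4cA+\xi|_{c=0}$, these maps are triangular:
\begin{equation}
\Phi_j^\sigma(\Box^iF_i)=0\quad(i>j),\qquad \Phi_j^\sigma(\Box^jF_j)=4^jj!\,\Phi_0^{\sigma-j}(F_j).
\end{equation}
The conditions $\Phi_j^a(F)=0$ for $j\geq1$ thus become the recursion
\begin{equation}
4^jj!\,\Phi_0^{a-j}(F_j)=-\sum_{i<j}\Phi_j^a(\Box^iF_i),\qquad j=1,\dots,\ell .\label{eq:rec}
\end{equation}

\subsection{Solvability}
Let $\mathcal R_l$ be the space of functions on the simplex $\sum_i\alpha_i=1$ spanned by products of $l$ factors $\alpha_i\alpha_j$ with $i\ne j$. Clearly $\mathcal R_l\mathcal R_{l'}\subset\mathcal R_{l+l'}$. We show that the right-hand side of Eq.~\eqref{eq:rec} lies in $\mathcal R_{\ell-j}$, and that $\Phi_0^{a-j}$ maps $\mathcal P_{\ell-j}$ onto this space.

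First, $\alpha_S\in\mathcal R_{|S|-1}$ for $|S|\ge2$. This is true for $|S|=2$. For $i\notin S$ and $o\in S$, multiplying by $\sum_{i'}\alpha_{i'}=1$ gives
\begin{equation}
\alpha_{S\cup\{i\}}=\alpha_S\sum_{i'\ne i}\alpha_i\alpha_{i'}+\alpha_{(S\setminus\{o\})\cup\{i\}}\,\alpha_i\alpha_o ,
\end{equation}
which is the induction step. At $c=0$ the diagonal of $C$ vanishes, so $Q|_{c=0}$ has no term with $|S|=1$. Equation \eqref{eq:minors} then shows that the $t^l$ coefficients of both $A$ and $\xi$ belong to $\mathcal R_l$, with $A=1+\order(t)$. The same holds for $A^{-\sigma}\xi^j$. Hence $\Phi_j^\sigma$ takes values in $\mathcal R_{\ell-j}$.

Second, $\Phi_0^\sigma:\mathcal P_l\to\mathcal R_l$ is onto for every integer $\sigma\ge n$. To see this, evaluate Eq.~\eqref{eq:Phi} in dimension $D=2\sigma$. Only $j=0$ survives, and $\langle F\rangle_\sigma$ is a normalized integral over $\mathbb R^{2\sigma}$. In Fourier space, it becomes the expectation of $F(-q_i\cdot q_j)$ for centered Gaussian vectors $q_i\in\mathbb R^{2\sigma}$ with $\sum_iq_i=0$. Each component has the covariance $\Sigma_{ij}=2(\alpha_i\delta_{ij}-\alpha_i\alpha_j)$.

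Now let $\Sigma$ be an arbitrary covariance with $\Sigma\mathbf 1=0$, positive definite on $\mathbf 1^\perp$. Its entries with $i<j$ are free coordinates on an open set. By Wick's theorem, the expectation is a homogeneous polynomial of degree $l$ in these entries. It thus defines a linear map of the finite-dimensional space $\mathcal P_l$ to itself.

This map is injective, by the standard completeness argument for the Wishart distribution. If the image of $F$ vanishes, then
\begin{equation}
\int_{\sum_iq_i=0}dq\;F(-q_i\cdot q_j)\,e^{\sum_{i<j}\omega_{ij}q_i\cdot q_j}=0
\end{equation}
for an open set of $\omega_{ij}$. Applying $F(-\partial/\partial\omega_{ij})$ shows that the integral of $F^2$ against a positive weight is zero. Since $2\sigma\ge n-1$, the products $q_i\cdot q_j$ fill an open set, and so $F=0$. The map is therefore bijective. Setting $\Sigma_{ij}=-2\alpha_i\alpha_j$ in its image gives all of $\mathcal R_l$.

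As $a-j\ge a-\ell=n$, every step of Eq.~\eqref{eq:rec} can be solved. The system has rational coefficients and does not contain $D$, so the solution can be chosen with the same properties.

\subsection{Matching}
The $j=0$ term of Eq.~\eqref{eq:Phi} is the $t^\ell$ coefficient of $\int_nd\tau\,A^{-\sigma}$. This is exactly the bracket of the $n$-th term of $B_a$. For a solution of Eq.~\eqref{eq:rec}, each term with $j\ge1$ is divisible by $(\sigma-a)(\sigma-D/2)$. With $\sigma=a+s$, the moment of $\widetilde B_a-B_a$ therefore vanishes at $s=0$, and it has a double zero if $D=2a$. This is Eq.~\eqref{eq:crit} for Gaussian insertions.

Constant insertions are included as $\alpha_i=0$, and terms with only constant insertions cancel in $\widetilde B_a-B_a$. Both conditions in Eq.~\eqref{eq:crit} are multilinear in the insertions and continuous in the Schwartz topology. The functions $e^{-\alpha u}$ with $\alpha>0$ span a dense subspace, by the uniqueness of the Laplace transform. Applying this to each matrix entry proves Eq.~\eqref{eq:crit} in general.

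As an illustration, take $n=2$, with $G=G_{12}$, $g=g_{12}$ and $y=\alpha_1\alpha_2$. Then $A=1+4tgy$ and $\xi=4cA-4tg^2y$. For $a=4$, we have $F_0=G^2/120$, $\Phi_1^\sigma(G^2)=-8y$ and $\Phi_1^\sigma(\Box G)=16(\sigma-1)y$. The recursion gives $F_1=G/720$ and $F_2=0$, as used in Section \ref{sec:cov}. For $a=5$, it gives
\begin{equation}
F=-\frac1{120}\Big(\frac{G^3}{14}+\frac{3\,\Box G^2}{112}+\frac{\Box^2G}{224}\Big),
\end{equation}
which reproduces the four terms of $B_5^{z=0}$ in \cite{SY} that are quadratic in $m^2$.

\end{document}
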